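# Duality for divisors over a Segre ring, one variable at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For free modules $E$ and $G$ of ranks $e$ and $g$, Kustin joined the Koszul complex $\operatorname{Sym}E^*\otimes\operatorname{Sym}G\otimes\bigwedge(E^*\otimes G)$ to its dual by an explicit map $M$. He proved that the resulting complexes $\mathfrak C^{r,s}$, for $0\le r\le e+g$, are split exact. We give a short proof of this theorem, with the same maps and the same signs, over any commutative ring. Up to sign, $M$ is a composition of $g$ connecting homomorphisms, each obtained by inverting one variable. The mapping cone of each factor is exact because a change of basis turns it into an ordinary Koszul complex spliced to its dual. The same factorization handles the boundary cases $r=0$ and $r=e+g$.

*Mathematics Subject Classification.* 13D02, 13C40.

*Key words and phrases.* Connecting homomorphism, Determinantal ring, Divided powers, Koszul complex, Segre ring.

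## Introduction.

Take a free module $E$ over a commutative ring $R$, with basis $u_1,\dots,u_e$ and dual basis $v_1,\dots,v_e$. There is a split exact complex of $R$-modules

$$\cdots\to D_1E\otimes{\textstyle\bigwedge}E\to D_0E\otimes{\textstyle\bigwedge}E\xrightarrow{\,u_1\wedge\dots\wedge u_e\,}\operatorname{Sym}_0E^*\otimes{\textstyle\bigwedge}E\to\operatorname{Sym}_1E^*\otimes{\textstyle\bigwedge}E\to\cdots,\tag{0.1}$$

in which each unlabeled arrow is the action of $\sum v_i\otimes u_i$. To see this, identify $\bigwedge^kE$ with $\bigwedge^{e-k}E^*$ in the right half. That half becomes the Koszul resolution of $R$ over $R[v_1,\dots,v_e]$, and the left half is the graded dual of this resolution. In both halves, the strands of nonzero degree are split exact. What remains is $D_0E\otimes\bigwedge^0E$ and $\operatorname{Sym}_0E^*\otimes\bigwedge^eE$. The middle arrow carries the first of these isomorphically onto the second, and it kills the other strands.

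Now bring in a second free module $G$, of rank $g$, and put

$$\begin{aligned}\mathcal M(m,n,p)&=D_mE\otimes D_nG^*\otimes{\textstyle\bigwedge}^p(E\otimes G^*),\\ \mathcal N(m,n,p)&=\operatorname{Sym}_mE^*\otimes\operatorname{Sym}_nG\otimes{\textstyle\bigwedge}^p(E^*\otimes G).\end{aligned}\tag{0.2}$$

The modules $\mathcal N$ form a Koszul complex, and the modules $\mathcal M$ form its dual. Write $\operatorname H_{\mathcal N}(m,n,p)$ and $\operatorname H_{\mathcal M}(m,n,p)$ for the homology. Over a field, $\operatorname H_{\mathcal N}$ records the graded Betti numbers, over $\operatorname{Sym}(E^*\otimes G)$, of the modules $\bigoplus_{m-n=\ell}\operatorname{Sym}_mE^*\otimes\operatorname{Sym}_nG$. For $e,g\ge2$, these modules represent the divisor classes of the Segre ring, which is defined by the $2\times2$ minors of a generic $e\times g$ matrix.

Reiner and Roberts [RR] computed this homology in characteristic zero, and Hashimoto [Ha] found that it can depend on the characteristic. Still, with $\alpha=(e-1)(g-1)$, the duality

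$$\operatorname H_{\mathcal N}(m,n,p)\cong\operatorname H_{\mathcal M}(g-1-m,\,e-1-n,\,\alpha-p),\qquad 1-e\le m-n\le g-1,\tag{0.3}$$

holds in every characteristic. It is implicit in the work of Bruns and Guerrieri [BG] and explicit in that of Kustin [K05].

In [K], Kustin gave a formula for a map $M$ which induces (0.3). His main result [K, Theorems 3.1(a) and 4.1] says that certain sequences $\mathfrak C^{r,s}$, with $0\le r\le e+g$, are split exact complexes. For $1\le r\le e+g-1$, they are the mapping cones of $M$. His proof introduces a second family of maps and uses a long calculation in the exterior algebra to assemble them into maps $\mathfrak C^{r,s}\to\mathfrak C^{r-1,s}$. It then proceeds by induction on $r$ and $g$, taking the cases $r=0$ and $r=e+g$ from [K05].

Two later papers treat nearby questions. In [K08], Kustin realizes (0.3) equivariantly by way of a third complex; we do not address equivariance. Cox and Materov [CM] describe the Tate resolutions of line bundles on a Segre variety, in characteristic zero, starting from the general theory of Eisenbud, Fløystad, and Schreyer [EFS]. In the range (0.3), their complexes have the same terms as Kustin's, with a map built from the toric Jacobian in place of $M$.

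We deduce Kustin's theorem directly from the exactness of (0.1). A divided power algebra in one variable is the module $R[x,x^{-1}]/R[x]$. One can therefore pass from $DG^*$ to $\operatorname{Sym}G$ through $g$ short exact sequences, with one variable acting invertibly on each middle term. We apply a functor $\mathbb T$ which turns each middle term into (0.1) tensored with a module. The $g$ connecting maps are then quasi-isomorphisms, and their composition turns out to be $\pm M$. This shows at once that $M$ is compatible with the differentials and that its mapping cone is exact.

The ingredients are familiar. Reading divided powers as inverse polynomials goes back to Macaulay, and our short exact sequences are the usual ones for the local cohomology of a polynomial ring. The functor $\mathbb T$ is the splice that defines the Eagon–Northcott family [E, Section A2.6], and its exactness is an instance of what happens to that family when a maximal minor is a unit. Eisenbud, Erman, and Schreyer [EES] also obtain a splice map by composing components of a differential, with one component for each factor of a product of projective spaces. The complexes $\mathfrak C^{r,s}$ and the formula for $M$ are Kustin's. Our contribution is the factorization of $M$ and the proof that results from it.

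Section 1 recalls the definitions. Section 2 constructs the connecting maps, and section 3 compares their composition with Kustin's maps. Section 4 records what the argument gives for other values of $r$.

## 1. Kustin's complexes.

**Data 1.1.** The ring $R$ is commutative, the ranks $e$ and $g$ are positive, and unadorned tensor products are taken over $R$. Keep the bases $u_i$ of $E$ and $v_i$ of $E^*$. Choose dual bases $x_1,\dots,x_g$ of $G$ and $y_1,\dots,y_g$ of $G^*$, and a generator $\omega$ of $\bigwedge^{eg}(E^*\otimes G)$. Write

$$\Lambda={\textstyle\bigwedge}(E\otimes G^*)\qquad\text{and}\qquad z_{ij}=u_i\otimes y_j\in\Lambda^1.$$

Powers of negative degree are zero. The variable $x_j$ acts on $y^{(c)}=y_1^{(c_1)}\cdots y_g^{(c_g)}\in DG^*$ by lowering $c_j$ by one, with result zero if $c_j=0$. The $v_i$ act on $DE$ in the same way. The algebra $\Lambda$ acts on $\bigwedge(E^*\otimes G)$ by contraction, with $(Z'\wedge Z)(W)=Z'(Z(W))$. We regard $\mathcal N(m,n,p)$ as the dual of $\mathcal M(m,n,p)$ through

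$$(V\otimes X\otimes W)(U\otimes Y\otimes Z)=V(U)\,X(Y)\,Z(W).$$

In the algebra $\operatorname{Sym}E^*\otimes\operatorname{Sym}G\otimes\Lambda$, put

$$a_j=\sum_iv_iz_{ij},\qquad b_i=\sum_jx_jz_{ij},\qquad b=b_1\cdots b_e,\qquad \theta=\sum_jx_ja_j=\sum_iv_ib_i.\tag{1.2}$$

The action of $\theta$ defines both differentials

$$\mathbf D:\mathcal M(m,n,p)\to\mathcal M(m-1,n-1,p+1),\qquad K:\mathcal N(m,n,p)\to\mathcal N(m+1,n+1,p-1).$$

**Notation.** For $U\in D_mE$ and $Y\in D_eG^*$, evaluation of the polynomial coefficients gives elements

$$\begin{aligned}(a_{j_1}\cdots a_{j_m})(U)&=\sum_{i_1,\dots,i_m}(v_{i_1}\cdots v_{i_m})(U)\;z_{i_1j_1}\wedge\dots\wedge z_{i_mj_m},\\ b(Y)&=\sum_{j_1,\dots,j_e}(x_{j_1}\cdots x_{j_e})(Y)\;z_{1j_1}\wedge\dots\wedge z_{ej_e}\end{aligned}$$

of $\Lambda$. The scalars on the right are the coordinates of the full comultiplications of $U$ and $Y$. Hence these are the elements called $U\bowtie(y_{j_1}\wedge\dots\wedge y_{j_m})$ and $\omega_E\bowtie Y$ in [K]. Here $E$ and $G^*$ are oriented by their ordered bases. Other orientations only multiply the maps below by units.

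**Definition 1.3** ([K, 2.6 and 2.8]). **(a)** For $1\le j\le g$, the linear map $\tau_j:DG^*\otimes DG^*\to DG^*$ is given by

$$\tau_j(y^{(c')}\otimes y^{(c)})=y_1^{(c'_1)}\cdots y_{j-1}^{(c'_{j-1})}\,y_j^{(c'_j+c_j+1)}\,y_{j+1}^{(c_{j+1})}\cdots y_g^{(c_g)}$$

when $c_k=0$ for all $k<j$ and $c'_k=0$ for all $k>j$. It is zero on all other pairs of monomials.

**(b)** The map $M:\mathcal M(m,n,p)\to\mathcal N(g-1-m,e-1-n,\alpha-p)$ is zero unless $0\le m\le g-1$. In that range, let $T=U\otimes Y\otimes Z$ be in the source, and let $T'=U'\otimes Y'\otimes Z'$ be in $\mathcal M(g-1-m,e-1-n,\alpha-p)$. Then

$$[M(T)](T')=\big[\,b(\tau_{m+1}(Y'\otimes Y))\wedge Z'\wedge Z\wedge(a_1\cdots a_m)(U)\wedge(a_{m+2}\cdots a_g)(U')\,\big](\omega).$$

**(c)** The maps $\gamma:\mathcal M(0,e,p)\to\Lambda^{e+p}$ and $\gamma:\mathcal M(g,0,p)\to\Lambda^{g+p}$ are

$$\gamma(1\otimes Y\otimes Z)=b(Y)\wedge Z,\qquad\gamma(U\otimes1\otimes Z)=(a_1\cdots a_g)(U)\wedge Z.$$

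The maps $\Gamma:\Lambda^p\to\mathcal N(0,e,eg-e-p)$ and $\Gamma:\Lambda^p\to\mathcal N(g,0,eg-g-p)$ are both given by

$$[\Gamma(Z)](T')=[\gamma(T')\wedge Z](\omega).$$

**Definition 1.4** ([K, 2.7 and 2.8]). Fix integers $r$ and $s$. Let $(\mathbb M^{r,s},\mathbf D)$ consist of the modules $\mathcal M(m,n,p)$ with $r=g-m+n$ and $s=eg-e-m-p$. Let $(\mathbb N^{r,s},K)$ consist of the modules $\mathcal N(m,n,p)$ with $r=e+m-n$ and $s=m+p$.

**(a)** For $1\le r\le e+g-1$, the sequence $\mathfrak C^{r,s}$ is $\mathbb M^{r,s}\oplus\mathbb N^{r,s}$, with terms and maps

$$\mathfrak C^{r,s}_i=\mathcal M(g+i-s-2,\,r+i-s-2,\,\alpha-i+1)\oplus\mathcal N(s-i,\,e+s-r-i,\,i),\qquad d=\begin{bmatrix}\mathbf D&0\\M&K\end{bmatrix}.$$

**(b)** For $r=0$ and $r=e+g$, one inserts an exterior power between $\mathbb M^{r,s}$ and $\mathbb N^{r,s}$:

$$\begin{aligned}\mathfrak C^{0,s}&:\quad\cdots\xrightarrow{\mathbf D}\mathcal M(g,0,\alpha-s-1)\xrightarrow{\gamma}\Lambda^{eg-e-s}\xrightarrow{\Gamma}\mathcal N(0,e,s)\xrightarrow{K}\cdots,\\ \mathfrak C^{e+g,s}&:\quad\cdots\xrightarrow{\mathbf D}\mathcal M(0,e,eg-e-s)\xrightarrow{\gamma}\Lambda^{eg-s}\xrightarrow{\Gamma}\mathcal N(g,0,s-g)\xrightarrow{K}\cdots.\end{aligned}$$

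**Convention.** We allow a quasi-isomorphism to shift positions, and either to commute or to anticommute with the differentials. Changing the sign of every second component converts one kind into the other. If $\varphi$ anticommutes with the differentials, then its mapping cone has differential $\left[\begin{smallmatrix}d&0\\\varphi&d\end{smallmatrix}\right]$. The cone is exact if and only if $\varphi$ is a quasi-isomorphism.

## 2. Each connecting map is a quasi-isomorphism.

**Definition 2.1.** For a $\operatorname{Sym}G$-module $L$, let $(\mathbb T(L),\partial)$ be

$$\cdots\xrightarrow{\theta}D_1E\otimes L\otimes\Lambda\xrightarrow{\theta}D_0E\otimes L\otimes\Lambda\xrightarrow{b}\operatorname{Sym}_0E^*\otimes L\otimes\Lambda\xrightarrow{\theta}\operatorname{Sym}_1E^*\otimes L\otimes\Lambda\xrightarrow{\theta}\cdots,$$

where $D_0E=R=\operatorname{Sym}_0E^*$. The term with $D_mE$ is in position $m+1$, and the term with $\operatorname{Sym}_mE^*$ is in position $-m$.

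The element $\theta=\sum v_ib_i$ has exterior degree one, and each $b_i$ is a factor of $b$. Thus $\theta^2=\theta b=b\theta=0$, and $\mathbb T(L)$ is a complex. It is functorial in $L$.

**Definition 2.2.** Define $\operatorname{Sym}G$-modules

$$\begin{aligned}L_j&=R[x_1,\dots,x_j]\otimes D(Ry_{j+1}\oplus\dots\oplus Ry_g)&&(0\le j\le g),\\ L'_j&=L_j[x_j^{-1}]&&(1\le j\le g).\end{aligned}$$

In particular, $L_0=DG^*$ and $L_g=\operatorname{Sym}G$. Replacing $x_j^{-c-1}$ by $y_j^{(c)}$, for $c\ge0$, identifies $L'_j/L_j$ with $L_{j-1}$. So we have an exact sequence of $\operatorname{Sym}G$-modules

$$0\to L_j\to L'_j\to L_{j-1}\to0.\tag{2.3}$$

This sequence splits over $R$. Let $\iota_j:L_{j-1}\to L'_j$ replace $y_j^{(c)}$ by $x_j^{-c-1}$, and let $\pi_j:L'_j\to L_j$ delete the monomials in which $x_j$ has a negative exponent. Letting these maps act on the middle tensor factor, define

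$$\delta_j=\pi_j\,\partial\,\iota_j:\mathbb T(L_{j-1})\to\mathbb T(L_j)\qquad\text{and}\qquad\Delta=\delta_g\cdots\delta_1:\mathbb T(L_0)\to\mathbb T(L_g).$$

Each $\delta_j$ lowers position by one.

**Theorem 2.4.** *Each $\delta_j$ is a quasi-isomorphism which anticommutes with $\partial$. Consequently, $\Delta$ is a quasi-isomorphism and $\partial\Delta=(-1)^g\Delta\partial$.*

*Proof.* The splitting of (2.3) identifies $\mathbb T(L'_j)$ with $\mathbb T(L_{j-1})\oplus\mathbb T(L_j)$, and the differential becomes

$$\begin{bmatrix}\partial&0\\\delta_j&\partial\end{bmatrix}.$$

Hence $\delta_j$ anticommutes with $\partial$, and its mapping cone is $\mathbb T(L'_j)$. We show that this complex is exact.

The module $L'_j$ is a module over $A=(\operatorname{Sym}G)[x_j^{-1}]$. Since $b_i=x_jz_{ij}+\sum_{k\ne j}x_kz_{ik}$, the elements $b_1,\dots,b_e$, together with the $z_{ik}$ for $k\ne j$, form an $A$-basis of $A\otimes\Lambda^1$. Let $\Lambda'$ be the subalgebra of $\Lambda$ generated by these $z_{ik}$. The substitution $u_i\mapsto b_i$ then gives an $A$-linear isomorphism $\bigwedge E\otimes A\otimes\Lambda'\cong A\otimes\Lambda$. Tensor over $A$ with $L'_j$ to obtain

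$${\textstyle\bigwedge}E\otimes(L'_j\otimes\Lambda')\cong L'_j\otimes\Lambda.$$

Under this isomorphism, multiplication by $u_i$ corresponds to the action of $b_i$. So $\sum v_i\otimes u_i$ corresponds to $\theta$, and $u_1\wedge\dots\wedge u_e$ corresponds to $b$. Therefore $\mathbb T(L'_j)$ is isomorphic to the split exact complex (0.1) tensored with the $R$-module $L'_j\otimes\Lambda'$. ∎

**Observation 2.5.** *Let $\rho_j:L_{j-1}\to L_j$ kill the monomials in which $y_j$ has a positive exponent and fix the others. Then*

$$\delta_j=\begin{cases}\pi_j\,b\,\iota_j&\text{in position }1,\\ a_j\rho_j&\text{in every other position.}\end{cases}$$

*Proof.* In position $1$, we have $\partial=b$. Elsewhere, $\partial=\sum_kx_ka_k$. The map $\pi_jx_k\iota_j$ is $\rho_j$ for $k=j$ and zero for $k\ne j$. ∎

## 3. Exactness.

**Theorem 3.1** (Kustin). *For all integers $r$ and $s$ with $0\le r\le e+g$, the sequence $\mathfrak C^{r,s}$ is a split exact complex. In particular, for $1\le r\le e+g-1$, the map $M:\mathbb M^{r,s}\to\mathbb N^{r,s}$ is a quasi-isomorphism, and it induces* (0.3).

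*Proof.* The map $Z\mapsto Z(\omega)$ is an isomorphism of $\Lambda$-modules from $\Lambda$ to $\bigwedge(E^*\otimes G)$. Use it to identify $\mathcal N(m,n,p)$ with $\operatorname{Sym}_mE^*\otimes\operatorname{Sym}_nG\otimes\Lambda^{eg-p}$. The differential $K$ is still the action of $\theta$, and the pairing with $\mathcal M(m,n,p)$ becomes

$$(V\otimes X\otimes Z)(U'\otimes Y'\otimes Z')=V(U')\,X(Y')\,[Z'\wedge Z](\omega).\tag{3.2}$$

Next we cut $\Delta$ into strands. Grade $L_j$ and $L'_j$ by counting each factor $x_k^c$ as $c$, and each factor $y_k^{(c)}$ with $k>j$ as $-c-1$, even when $c=0$. The maps $\iota_j$ and $\pi_j$ preserve this degree. Likewise, give $\operatorname{Sym}_mE^*$ degree $m$ and $D_mE$ degree $-m-e$. If the three factors of a tensor in $\mathbb T(L_j)$ or $\mathbb T(L'_j)$ have degrees $\kappa$, $\lambda$, and $k$, call

$$(r,s)=(e+\kappa-\lambda,\ eg+\kappa-k)$$

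its *weight*. An arrow $\theta$ raises all three degrees by $1$, and the arrow $b$ raises all three by $e$. So $\partial$ and $\Delta$ preserve weight. By Theorem 2.4, $\Delta$ restricts to a quasi-isomorphism

$$\mathbb T(L_0)^{r,s}\to\mathbb T(L_g)^{r,s}\tag{3.3}$$

between the parts of weight $(r,s)$. The weights of the summands are

$$\begin{array}{c|c|c|c}\text{complex}&\text{summand}&r&s\\\hline \mathbb T(L_0)&D_mE\otimes D_nG^*\otimes\Lambda^k&g-m+n&eg-e-m-k\\ \mathbb T(L_0)&\operatorname{Sym}_mE^*\otimes D_nG^*\otimes\Lambda^k&e+g+m+n&eg+m-k\\ \mathbb T(L_g)&D_mE\otimes\operatorname{Sym}_nG\otimes\Lambda^k&-m-n&eg-e-m-k\\ \mathbb T(L_g)&\operatorname{Sym}_mE^*\otimes\operatorname{Sym}_nG\otimes\Lambda^k&e+m-n&eg+m-k.\end{array}\tag{3.4}$$

In weight $(r,s)$, the first row gives $\mathbb M^{r,s}$ and the last row gives $\mathbb N^{r,s}$.

*Suppose that $1\le r\le e+g-1$.* The two middle rows contribute nothing, so (3.3) is a quasi-isomorphism $\mathbb M^{r,s}\to\mathbb N^{r,s}$. We claim that on the term $\mathcal M(m,n,p)$,

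$$M=(-1)^{es+\binom{g-1}{2}+(g-1)p}\,\Delta.\tag{3.5}$$

For $m\ge g$, both sides vanish, because $\Delta$ would land in the third row. For $0\le m\le g-1$, this is Lemma 3.6 below. Since $K\Delta=(-1)^g\Delta\mathbf D$ and $\mathbf D$ raises $p$ by one, (3.5) gives $KM=-M\mathbf D$. Thus $\mathfrak C^{r,s}$ is a complex. It is exact because it is the mapping cone of the quasi-isomorphism $M$.

*Suppose that $r=0$.* The middle rows contribute only $\Lambda^{eg-e-s}$, which lies in position $1$ of the target. So (3.3) has the form

$$\begin{array}{rcl}\cdots\xrightarrow{\mathbf D}&\mathcal M(g,0,\alpha-s-1)&\to0\\&\big\downarrow{\scriptstyle\Delta}&\\0\to&\Lambda^{eg-e-s}&\xrightarrow{b}\mathcal N(0,e,s)\xrightarrow{K}\cdots.\end{array}$$

The factors of $\Delta$ are applied in positions $g+1,\dots,2$. By Observation 2.5, the vertical map is $a_g\cdots a_1=\pm\gamma$. By (3.2), the arrow $b$ is $\pm\Gamma$. Hence the mapping cone is $\mathfrak C^{0,s}$, up to the signs of its arrows.

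*Suppose that $r=e+g$.* The middle rows contribute only $\Lambda^{eg-s}$, which lies in position $0$ of the source. So (3.3) has the form

$$\begin{array}{rcl}\cdots\xrightarrow{\mathbf D}\mathcal M(0,e,eg-e-s)\xrightarrow{b}&\Lambda^{eg-s}&\to0\\&\big\downarrow{\scriptstyle\Delta}&\\0\to&\mathcal N(g,0,s-g)&\xrightarrow{K}\cdots.\end{array}$$

Here the arrow $b$ is $\gamma$. The factors of $\Delta$ are applied in positions $0,\dots,1-g$, so the vertical map is again $a_g\cdots a_1$. By (3.2), this is $\pm\Gamma$. Hence the mapping cone is $\mathfrak C^{e+g,s}$, up to the signs of its arrows.

In every case, $\mathfrak C^{r,s}$ is a bounded exact complex of free $R$-modules, and so it splits. ∎

**Lemma 3.6.** *Let $0\le m\le g-1$ and $s=eg-e-m-p$. With the identification used in* (3.2), *formula* (3.5) *holds on $\mathcal M(m,n,p)$.*

*Proof.* The map $\Delta$ preserves weight and lowers position by $g$, so it has the same target as $M$. Take $T$ and $T'$ as in Definition 1.3(b), and put $j=m+1$. Since $T$ is in position $j$, the one factor of $\Delta$ which is applied in position $1$ is $\delta_j$. Observation 2.5 gives

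$$\Delta(T)=(a_g\rho_g)\cdots(a_{j+1}\rho_{j+1})\,(\pi_j\,b\,\iota_j)\,(a_{j-1}\rho_{j-1})\cdots(a_1\rho_1)(T).$$

The $a_k$ do not act on the middle tensor factor. On that factor, a coefficient $f\in\operatorname{Sym}_eG$ of $b$ produces

$$\sigma(f)=\rho_g\cdots\rho_{j+1}\,\pi_j\,f\,\iota_j\,\rho_{j-1}\cdots\rho_1(Y)\in\operatorname{Sym}G.$$

Take $f=x_1^{h_1}\cdots x_g^{h_g}$ and $Y=y^{(c)}$. Reading from right to left, we find that $\sigma(f)$ is zero unless $c_k=0$ for $k<j$, $h_j>c_j$, and $h_k=c_k$ for $k>j$. When these conditions hold,

$$\sigma(f)=x_1^{h_1}\cdots x_{j-1}^{h_{j-1}}x_j^{h_j-c_j-1}.$$

For $Y'=y^{(c')}$, the value $\sigma(f)(Y')$ is therefore $1$ if

$$c_k=0,\ h_k=c'_k\quad(k<j);\qquad h_j=c'_j+c_j+1;\qquad c'_k=0,\ h_k=c_k\quad(k>j),$$

and is $0$ otherwise. By Definition 1.3(a), this says that $\sigma(f)(Y')=f(\tau_j(Y'\otimes Y))$. The identity extends by linearity to all $f$, $Y$, and $Y'$. Now (3.2) gives

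$$[\Delta(T)](T')=\big[\,Z'\wedge(a_g\cdots a_{m+2})(U')\wedge b(\tau_{m+1}(Y'\otimes Y))\wedge(a_m\cdots a_1)(U)\wedge Z\,\big](\omega).$$

These are the factors of $[M(T)](T')$ in a different order. Moving the factor $b(\cdots)$ to the front takes it past exterior degree $(\alpha-p)+(g-1-m)=s$, which gives the sign $(-1)^{es}$. Reversing the $g-1$ factors $a_k$ gives $(-1)^{\binom{g-1}{2}}$. Moving $Z$ past those factors gives $(-1)^{(g-1)p}$. ∎

**Example.** Let $e=g=2$ and $T=1\in\mathcal M(0,0,0)$. The map $\iota_1$ sends $T$ to $x_1^{-1}y_2^{(0)}$, which is killed by $x_2$. Thus

$$\delta_1(T)=x_1\,z_{11}\wedge z_{21}\qquad\text{and}\qquad\Delta(T)=x_1(v_1z_{12}+v_2z_{22})\wedge z_{11}\wedge z_{21}.$$

As an element of $\mathcal N(1,1,1)$, this is

$$\pm\big[v_1\otimes x_1\otimes(v_2\otimes x_2)-v_2\otimes x_1\otimes(v_1\otimes x_2)\big],$$

the Koszul cycle that represents the $2\times2$ determinant.

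## 4. Other values of $r$.

The quasi-isomorphism (3.3) exists for every integer $r$. The bounds in Theorem 3.1 serve only to limit the middle rows of (3.4). For $r\le0$, we obtain the following.

**Corollary 4.1.** *For each $t\ge0$, the sequence*

$$\begin{aligned}\cdots&\to D_{g+t+1}E\otimes D_1G^*\otimes\Lambda\to D_{g+t}E\otimes\Lambda\\&\xrightarrow{a_1\cdots a_g}D_tE\otimes\Lambda\to D_{t-1}E\otimes\operatorname{Sym}_1G\otimes\Lambda\to\cdots\to\operatorname{Sym}_tG\otimes\Lambda\\&\xrightarrow{\ b\ }\operatorname{Sym}_{e+t}G\otimes\Lambda\to\operatorname{Sym}_1E^*\otimes\operatorname{Sym}_{e+t+1}G\otimes\Lambda\to\cdots\end{aligned}$$

*is a split exact complex of $R$-modules. Here the second line has $t+1$ terms, and the unlabeled arrows are $\theta$.*

*Proof.* Put $r=-t$. By (3.4), the source of (3.3) lies in positions at least $g+t+1$, and the target lies in positions at most $t+1$. So $\Delta$ has a single component, which is $a_g\cdots a_1$ by Observation 2.5. Up to the signs of its arrows, the displayed sequence is the direct sum over $s$ of the mapping cones of (3.3). Each cone is a bounded exact complex of free modules. ∎

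Exchanging $E^*$ and $G$ gives the corresponding complexes for $r\ge e+g$. In characteristic zero, these two families appear in [CM] as the Tate resolutions of Types 2 and 3, where $a_1\cdots a_g$ and $b$ play the role of the Sylvester forms.
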